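\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Modulation, Physical Realizability and the Elimination of Additional Quantum Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Physical realizability restricts which linear systems can be built from quantum harmonic oscillators. Implementing a given linear time invariant (LTI) system requires vacuum noises that feed directly through to the output, and in general additional ones. Vuglar and Petersen counted the additional noises for a fixed state space model, and gave a Riccati condition under which a transfer function needs none. In this paper, we show that no condition is needed if the Hamiltonian and coupling operators may be modulated in time. Every strictly proper transfer function of McMillan degree $n$ is implemented exactly, with no additional noises, by a quasi-periodic quantum system with at most $5n$ variables and stable hidden modes. We also determine the least number of additional noises for each nontrivial module of modulation frequencies. It is zero or two (one field channel), according to a frequency domain test. With one channel, the order and, asymptotically, the LQG cost of any LTI implementation can be retained. Finally, we give an example in which every LTI implementation needs $n$ additional noises and our bound on the number of modulation frequencies is attained.
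\end{abstract}

\section{Introduction}
In coherent quantum feedback control, the controller is itself a quantum system, and so its equations must preserve the commutation relations. This requirement is called \emph{physical realizability} \cite{JNP,NJP}. A controller obtained by classical synthesis usually fails it, and has to be completed with vacuum noise inputs. Some of these, the \emph{direct feedthrough noises}, carry the output and cannot be avoided. The others are the \emph{additional noises}. Each pair of them is one more field to which the device must be coupled.

In \cite{JNP}, it was shown that a completion always exists. In \cite{VP}, Vuglar and Petersen found the least number of additional noises for a given state space model. It is the rank of an explicit matrix and can equal the order $n$. They also showed that a transfer function needs no additional noises if a certain algebraic Riccati equation has a nonsingular skew-symmetric solution. In \cite{TVP}, this condition was shown to be necessary for implementations of minimal order and was related to $J$-spectral factorization. For passive filters, the noise channels are counted by a normal rank in \cite{UJ}.

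In these results, the implementation is time invariant. However, the specification concerns only the response from input to output, and couplings between oscillators can be modulated by pumps. Time-varying quantum controllers appear in \cite{VlP,Liu}, for finite horizon problems and for plants with faults. This paper uses time variation to implement an LTI response with fewer noises. We prove the following.
\begin{enumerate}
\item Every strictly proper transfer function has an exact quasi-periodic implementation with no additional noises (Corollary~\ref{cor:all}). This removes the Riccati hypothesis of \cite{VP}.
\item A test on the frequency response decides exactly which modulation frequencies achieve this (Theorem~\ref{thm:tf}).
\item Every state space model of even order has a periodic implementation of the same order with one additional field channel, whatever the rank in \cite{VP} may be (Theorem~\ref{thm:ss}).
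\end{enumerate}
The gain comes from enlarging the class of implementations. Section~\ref{sec:ex} shows that it cannot be obtained with LTI systems of any order.

Several of our tools are classical. Periodic and almost periodic solutions of Riccati equations with constant coefficients are described in \cite{FJ}. The signs in Lemma~\ref{lem:H} are a form of the sign characteristic \cite{GLR}. Our generating matrices are skew-symmetric analogs of the generating families of symplectic geometry \cite{Hor}. Lemma~\ref{lem:stab} combines Gramian feedback \cite{IMK} with averaging, as in vibrational control \cite{Mee}. Multi-frequency driving has also been used to engineer effective dissipation \cite{IG}. The main new step is Lemma~\ref{lem:dil}, which removes the finite escape times of a Riccati equation by appending stable hidden variables.

Section~\ref{sec:model} describes the quantum systems considered, and Section~\ref{sec:pr} recalls physical realizability and previous results. Section~\ref{sec:main} contains the main results, first for state space models and then for transfer functions. Section~\ref{sec:lqg} applies them to coherent LQG control. An example and a conclusion follow in Sections~\ref{sec:ex} and~\ref{sec:conc}.

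\section{Quantum Systems}\label{sec:model}
\subsection{Quantum System Model}
Throughout, $J$ is a block diagonal matrix with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, whose size is given by the context. We write $\Theta$ for $J$ when it acts on system variables. We consider the quantum stochastic differential equations
\begin{equation}\label{eq:q}
\begin{aligned}
\dif z&=\mathcal A(t)z\dif t+\mathcal B_u(t)\dif u+\mathcal B_{v_1}(t)\dif v_1+\mathcal B_{v_2}(t)\dif v_2,\\
\dif y&=\mathcal C(t)z\dif t+\dif v_1,
\end{aligned}
\end{equation}
with real coefficients. The $n_z$ self-adjoint variables satisfy $[z_j,z_k]=2i\Theta_{jk}$. The input $u$ has $n_u\ge2$ components and commutation matrix $J$, and the output $y$ has $n_y\ge 2$ components. The direct feedthrough noises $v_1$ and the $n_{v_2}$ additional noises $v_2$ are independent vacuum noises with Ito matrix $I+iJ$. All dimensions are even, so $n_{v_2}=2$ means one additional field channel. For constant coefficients, (\ref{eq:q}) is the model of \cite{VP}. We do not assume that $n_u=n_y$.

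\subsection{Quasi-Periodic Coefficients}
A \emph{frequency module} is a finitely generated subgroup $\M$ of $\R$. It has a basis $\mu=(\mu_1,\dots,\mu_\ell)$ of rationally independent \emph{basic frequencies}. A function of time is \emph{$\M$-quasi-periodic} if it is obtained by setting $\theta=\mu t$ in a smooth function of the \emph{phase} $\theta\in(\R/2\pi\mathbb Z)^\ell$. The case $\ell=1$ is periodic and the case $\ell=0$ is time invariant.

Every forward orbit $\theta+\mu t$ is dense in the torus. Hence an identity between such functions that holds for all $t$ holds for every initial phase. A matrix function $F(t)$ is called \emph{stable} if $\dot\xi=F(t)\xi$ is uniformly exponentially stable.

\section{Physical Realizability}\label{sec:pr}
\subsection{Definitions}
\begin{definition}
The system (\ref{eq:q}) is \emph{physically realizable} if, at each $t$, its coefficients are those of an open quantum harmonic oscillator with a Hamiltonian $\frac12z^TR(t)z$ and a coupling operator $\Lambda(t)z$.
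\end{definition}
By \cite[Theorem 3.4]{JNP}, applied at each $t$, this is equivalent to
\begin{equation}\label{eq:pr}
\mathcal A\Theta+\Theta\mathcal A^T+\mathcal B_uJ\mathcal B_u^T+\mathcal B_{v_1}J\mathcal B_{v_1}^T+\mathcal B_{v_2}J\mathcal B_{v_2}^T=0,\qquad
\mathcal B_{v_1}=\Theta\mathcal C^TJ .
\end{equation}
The matrices $R$ and $\Lambda$ are linear in the coefficients, so they are quasi-periodic whenever the coefficients are.

\begin{definition}\label{def:impl}
Let $G(s)=C(sI-A)^{-1}B$ with $A,B,C$ real, and let $\Phi$ be the transition matrix of $\mathcal A$. The system (\ref{eq:q}) \emph{implements} $G$ if it is physically realizable and
\begin{equation}\label{eq:impl}
\mathcal C(t)\Phi(t,\tau)\mathcal B_u(\tau)=Ce^{A(t-\tau)}B\qquad(t\ge\tau).
\end{equation}
It has \emph{stable hidden modes} if a change of variables $T(t)$, with $T,T^{-1},\dot T$ bounded, brings $(\mathcal A,\mathcal B_u,\mathcal C)$ to the form
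\begin{equation}\label{eq:hid}
\left(\begin{bmatrix}A&*&0\\0&F_1&0\\ *&*&F_2\end{bmatrix},\ \begin{bmatrix}B\\0\\ *\end{bmatrix},\ \begin{bmatrix}C&*&0\end{bmatrix}\right)
\end{equation}
with bounded blocks and with $F_1,F_2$ stable. Either hidden part may be absent.
\end{definition}
Note that the form (\ref{eq:hid}) implies (\ref{eq:impl}).

\subsection{Previous Results}
Let $A$ be $n\times n$ with $n$ even, and let $n_u=n_y$. By \cite[Theorem 2]{VP}, the least $n_{v_2}$ for an LTI implementation with $(\mathcal A,\mathcal B_u,\mathcal C)=(A,B,C)$ is
\begin{equation}\label{eq:r}
r=\operatorname{rank}\left(\Theta BJB^T\Theta-\Theta A-A^T\Theta-C^TJC\right).
\end{equation}
By \cite[Theorem 3]{VP}, $G$ has an LTI implementation with $n_{v_2}=0$ if
\begin{equation}\label{eq:are}
XBJB^TX-A^TX-XA-C^TJC=0
\end{equation}
has a nonsingular real skew-symmetric solution.

We need the differential form of (\ref{eq:are}), written for $P=-X^{-1}$. For a possibly time-varying triple $\Sigma=(A,B,C)$ and a skew-symmetric $P(t)$, put
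\[
\mathcal R_\Sigma(P)=\dot P-AP-PA^T-BJB^T+PC^TJCP .
\]
\begin{lemma}\label{lem:T}
Suppose that $\mathcal R_\Sigma(P)=bJb^T$ and $TPT^T=\Theta$. Then
\[
\mathcal A=(TA+\dot T)T^{-1},\quad \mathcal B_u=TB,\quad \mathcal C=CT^{-1},\quad \mathcal B_{v_1}=TPC^TJ,\quad \mathcal B_{v_2}=Tb
\]
satisfy (\ref{eq:pr}).
\end{lemma}
\begin{proof}
We have $TPC^T=\Theta\mathcal C^T$ and $\mathcal B_{v_1}J\mathcal B_{v_1}^T=-TPC^TJCPT^T$. Now differentiate $TPT^T=\Theta$ and substitute for $\dot P$.
\end{proof}

\section{Main Result}\label{sec:main}
A bar will denote the mean over an angle $\psi\in[0,2\pi]$. Let $\Xi$ be a skew-symmetric $k\times k$ matrix and let $\varphi_1,\dots,\varphi_k$ be arbitrary angles. Define
\begin{equation}\label{eq:c}
f(\psi)=\sqrt2\,\big[\cos(j\psi+\varphi_j)\big]_{j=1}^k,\qquad
c_\Xi(\psi)=\begin{bmatrix}f^T\\ \frac12f^T\Xi\end{bmatrix}.
\end{equation}
Since $\bar f=0$ and $\overline{ff^T}=I$,
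\begin{equation}\label{eq:cmean}
\overline{c_\Xi}=0,\qquad \overline{c_\Xi^TJc_\Xi}=\Xi .
\end{equation}
Thus a single modulated channel produces any skew-symmetric matrix on average. We pad $c_\Xi$ with zero rows when more than two rows are needed.

\subsection{Implementing a State Space Representation}
Let $(A,B,C)$ be constant, of even order $n$. Start from any LTI completion $B_{v_1}=\Theta C^TJ$, $B_{v_2}$ that satisfies (\ref{eq:pr}). One exists because every real skew-symmetric matrix has the form $B_{v_2}JB_{v_2}^T$. The construction is as follows.
\begin{enumerate}
\item Split $B_{v_2}$ into $n\times2$ blocks $D_l$. For a frequency $\nu=\delta^{-2}$, put
\[
b(\psi)=\sum_{l\ge1}D_le^{(n+l)\psi J}+\delta\,c_\Xi(\psi)^T .
\]
\item Choose $\Xi$ so that $\mathcal R_\Sigma(P)=b(\nu t)Jb(\nu t)^T$ has a periodic solution near $\Theta$.
\item Apply Lemma~\ref{lem:T} with $T=(\Theta P^{-1})^{1/2}$.
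\end{enumerate}

\begin{theorem}\label{thm:ss}
For every sufficiently large $\nu$, there is a physically realizable system (\ref{eq:q}) of period $2\pi/\nu$ with $n_z=n$ and $n_{v_2}=2$, which a periodic change of variables $z=T(t)x$ brings to the form
\[
\dif x=Ax\dif t+B\dif u+\big(B_{v_1}+O(1/\nu)\big)\dif v_1+b(\nu t)\dif v_2,\qquad \dif y=Cx\dif t+\dif v_1 .
\]
Moreover, $\overline{bb^T}=B_{v_2}B_{v_2}^T+O(1/\nu)$.
\end{theorem}
\begin{proof}
Put $\mathcal F(P)=AP+PA^T+BJB^T-PC^TJCP$, so that $\mathcal F(\Theta)=-B_{v_2}JB_{v_2}^T$. The terms of $b$ use distinct harmonics. Hence
\[
\overline{bJb^T}=-\mathcal F(\Theta)+\delta^2\Xi,\qquad \overline{bb^T}=B_{v_2}B_{v_2}^T+\delta^2\,\overline{c_\Xi^Tc_\Xi}.
\]
We seek $P=\Theta+\delta^2U(\nu t)$, where
\[
U'=\mathcal F(\Theta+\delta^2U)+bJb^T,\qquad U(0)=0 .
\]
For bounded $\Xi$ and small $\delta$, the solution exists on $[0,2\pi]$, is skew-symmetric, and is smooth in $(\delta,\Xi)$. Integration gives
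\[
U(2\pi)=2\pi\delta^2\big(\Xi+\overline{\mathcal G(\delta,U)}\big),\qquad
\mathcal G(\delta,U)=\delta^{-2}\big(\mathcal F(\Theta+\delta^2U)-\mathcal F(\Theta)\big),
\]
and $\mathcal G$ is a polynomial in $(\delta,U)$. At $\delta=0$, $U$ does not depend on $\Xi$. So the expression $\Xi+\overline{\mathcal G}$ then has a zero, and its derivative in $\Xi$ is the identity. The implicit function theorem gives a bounded $\Xi(\delta)$ with $U(2\pi)=0$. Thus $P$ is periodic and $P=\Theta+O(1/\nu)$.

The matrix $Y=\Theta P^{-1}$ is close to $I$ and satisfies $YP=PY^T=\Theta$. Its power series square root $T$ therefore satisfies $TP=PT^T$, and so $TPT^T=\Theta$. Lemma~\ref{lem:T} completes the proof.
\end{proof}

\subsection{Implementing a Transfer Function}
Now let $(A,B,C)$ be a minimal realization of $G$, of any order $n\ge1$. No stability is assumed. Define
\[
\sigma(\omega)=\sig\ i\big(G(i\omega)^\dagger JG(i\omega)-J\big),
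\]
where $\sig$ is the number of positive eigenvalues minus the number of negative ones. Lemma~\ref{lem:H} will show that, apart from finitely many points, $\sigma$ is a step function with finitely many jumps $\sigma(\omega+0)-\sigma(\omega-0)$.

\begin{definition}
A frequency module $\M$ \emph{balances} $G$ if, on every coset $\omega+\M$, the jumps of $\sigma$ sum to zero.
\end{definition}

With a triple $\Sigma=(A,B,C)$ we associate the linear system
\begin{equation}\label{eq:H}
\begin{bmatrix}\dot x\\ \dot p\end{bmatrix}=H\begin{bmatrix}x\\ p\end{bmatrix},\qquad H=\begin{bmatrix}A&BJB^T\\ C^TJC&-A^T\end{bmatrix}.
\end{equation}
It preserves the symmetric form $\langle(x,p),(x',p')\rangle=x^Tp'+p^Tx'$. A subspace on which this form vanishes is \emph{isotropic}, and it is \emph{maximal isotropic} if it has dimension $n$. A family of subspaces $L(t)$ is \emph{invariant} if the flow of (\ref{eq:H}) carries $L(\tau)$ onto $L(t)$. For any differentiable $p(t)$ and $x=Pp$, expansion gives
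\begin{equation}\label{eq:id}
\dot x-Ax-BJB^Tp=\mathcal R_\Sigma(P)p+P\big(\dot p+A^Tp-C^TJCx\big).
\end{equation}
In particular, the graph $\{(Pp,p)\}$ is invariant if and only if $\mathcal R_\Sigma(P)=0$.

We therefore want an invariant family that is the graph of a nonsingular matrix at all times. For the given triple there may be none, so we enlarge the triple. The construction is as follows.
\begin{enumerate}
\item Find a quasi-periodic invariant family $L(t)$ of maximal isotropic subspaces (Lemma~\ref{lem:H}).
\item Represent $L(t)$ by a bounded skew-symmetric matrix $P(t)$ of larger size (Lemma~\ref{lem:gen}).
\item Append stable uncontrollable variables so that $P$ solves the Riccati equation (Lemma~\ref{lem:dil}).
\item Repeat the last step on the dual system. This appends stable unobservable variables and makes the solution nonsingular.
\item Apply Lemma~\ref{lem:T}.
\end{enumerate}

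\begin{theorem}\label{thm:tf}
Let $G$ be a strictly proper real rational matrix of McMillan degree $n\geq 1$, and let $\M$ be a frequency module.
\begin{enumerate}
\item[(a)] If $\M\ne\{0\}$ balances $G$, then $G$ has an $\M$-quasi-periodic implementation with $n_{v_2}=0$, with $n_z\le5n$, and with stable hidden modes.
\item[(b)] If $G$ has an $\M$-quasi-periodic implementation of any order with $n_{v_2}=0$, then $\M$ balances $G$.
\item[(c)] For $\M\ne\{0\}$, the least $n_{v_2}$ over all $\M$-quasi-periodic implementations is $0$ if $\M$ balances $G$, and is $2$ otherwise.
\end{enumerate}
\end{theorem}

We first establish four lemmas.

\begin{lemma}\label{lem:H}
Let $H$ be constant, and let $L_0$ be maximal among the $H$-invariant isotropic subspaces. Then $V=L_0^\perp/L_0$ is an orthogonal sum of $d\le n/2$ positive definite planes and $d$ negative definite planes. On these planes $e^{Ht}$ induces rotations, through angles $a_jt$ and $b_jt$ respectively. For all but finitely many $\omega$,
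\begin{equation}\label{eq:sig}
\sigma(\omega)=\sum_{j=1}^d\big[\sgn(\omega-a_j)+\sgn(\omega+a_j)-\sgn(\omega-b_j)-\sgn(\omega+b_j)\big].
\end{equation}
Also, $\M$ balances $G$ if and only if the planes can be ordered and oriented so that $a_j-b_j\in\M$ for all $j$.
\end{lemma}
\begin{proof}
The form on $V$ has $m=n-\dim L_0$ positive squares and $m$ negative squares. By maximality, $V$ has no nonzero invariant isotropic subspace. If $U\subset V$ is invariant, then so are $U^\perp$ and the isotropic subspace $U\cap U^\perp$, which is therefore zero. Hence $V$ is an orthogonal sum of nondegenerate minimal invariant subspaces, which are lines or planes.

On such a line, $H$ vanishes. Such a plane is definite, since the two isotropic lines of an indefinite plane would be invariant. Lines of both signs cannot occur, since their sum would contain an invariant isotropic line. So $m=2d$ is even, and the lines can be grouped into planes with rotation rate zero.

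Next, let $i\omega$ be an eigenvalue of neither $A$ nor $H$, and consider the nonsingular Hermitian matrix
\[
\mathcal H=\begin{bmatrix}0&I\\ I&0\end{bmatrix}(iH+\omega I).
\]
The form of $\mathcal H$ vanishes on the complexification of $L_0$. The $\mathcal H$-orthogonal complement of this subspace is the complexification of $L_0^\perp$. So $\sig\mathcal H$ is the signature of the form induced on the complexification of $V$. In orthonormal bases, this form has eigenvalues $\omega\pm a_j$ and $-(\omega\pm b_j)$. Hence $\sig\mathcal H$ is the right side of (\ref{eq:sig}).

On the other hand, put $S=i\omega I-A$ and consider
\[
\begin{bmatrix}iC^TJC&iS^\dagger&0\\-iS&0&B\\0&B^T&-iJ\end{bmatrix}.
\]
Its last diagonal block and its leading $2n\times2n$ block are both nonsingular with signature zero. Their Schur complements are $\mathcal H$ and $i(G^\dagger JG-J)$ respectively. Thus $\sig\mathcal H=\sigma(\omega)$.

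By (\ref{eq:sig}), $\M$ balances $G$ exactly when the lists $(\pm a_j)$ and $(\pm b_j)$ agree modulo $\M$, with multiplicities. In that case $a_1\equiv\pm b_j$ for some $j$. Removing both pairs and continuing gives the required ordering, and reversing the orientation of a plane changes the sign of its rate. The converse is immediate.
\end{proof}

\begin{definition}
Let $P$ be skew-symmetric of size $n+k$. Put $E=\left[\begin{smallmatrix}0\\ I_k\end{smallmatrix}\right]$ and $Q=E^TP$, and suppose that $Q$ has rank $k$. Then $P$ is a \emph{generating matrix}, with $k$ auxiliary variables, of the subspace
\[
L=\left\{(x,p):\ \begin{bmatrix}x\\0\end{bmatrix}=P\begin{bmatrix}p\\ q\end{bmatrix}\text{ for some }q\in\R^k\right\}.
\]
\end{definition}
Since $PE=-Q^T$, the rank condition says precisely that the map $(p,q)\mapsto(x,p)$ from $\ker Q$ onto $L$ is injective. It follows that $L$ is maximal isotropic.

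\begin{lemma}\label{lem:gen}
Every constant maximal isotropic subspace has a generating matrix with $k\le n$. Further, suppose that $P$ generates $L$ and that $w=(w_x,w_p)$ satisfies $\langle w,w\rangle=2$. Let $r_w$ be the reflection $\zeta\mapsto\zeta-\langle\zeta,w\rangle w$, and pad $w_x,w_p$ with $k$ zeros. Then $r_wL$ is generated by
\begin{equation}\label{eq:refl}
\begin{bmatrix}P&h\\-h^T&0\end{bmatrix},\qquad h=Pw_p-w_x .
\end{equation}
\end{lemma}
\begin{proof}
Let $U$ be the projection of a maximal isotropic $L$ onto the $p$ coordinates. By isotropy and a dimension count, $(x,0)\in L$ if and only if $x$ is Euclidean orthogonal to $U$. Hence $p'^Tx$, for $(x,p)\in L$ and $p'\in U$, defines a skew-symmetric form on $U$. Extend it to a skew-symmetric matrix $Z$, and let the columns of $M$ be a basis of the Euclidean complement of $U$. Then $\left[\begin{smallmatrix}Z&M\\-M^T&0\end{smallmatrix}\right]$ generates $L$.

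For the second claim, apply (\ref{eq:refl}) to a vector $(\hat p-sw_p,\,s)$, where $\hat p=(p,q)$ and $s\in\R$. Let $x$ denote the first $n$ entries of $P\hat p$. Since $w_x^Tw_p=1$, the result is
\[
\big(P\hat p-sw_x,\ \langle(x,p),w\rangle-s\big).
\]
Its last $k+1$ entries vanish exactly when $\hat p\in\ker Q$ and $s=\langle(x,p),w\rangle$. The point generated is then $r_w(x,p)$, which determines $\hat p$ and $s$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $F_0$ and $N$ be quasi-periodic. Suppose that, for every initial phase, the only solution of $\dot\eta=-F_0^T\eta$ with $N^T\eta=0$ for all $t\ge0$ is zero. Then there is a quasi-periodic $\Gamma$ with the following property. If $F(\theta,\psi)$ is smooth, is $2\pi$-periodic in $\psi$, and has mean $\bar F=F_0+N\Gamma$, then $F(\theta(t),\nu t)$ is stable for all large $|\nu|$.
\end{lemma}
\begin{proof}
Let $\Phi_0$ be the transition matrix of $F_0$, and put
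\[
W(t)=\int_t^{t+\tau}e^{-2(s-t)}\Phi_0(t,s)N(s)N(s)^T\Phi_0(t,s)^T\dif s .
\]
This is a smooth function of the phase. By hypothesis, each phase has a $\tau$ for which $W>0$. By monotonicity in $\tau$ and compactness, one $\tau$ serves for all phases. Differentiation gives $\dot W\ge2W+F_0W+WF_0^T-NN^T$. With $\Gamma=-N^TW^{-1}$, we obtain
\[
\bar FW+W\bar F^T-\dot W\le-2W .
\]
Let $U=\int_0^\psi(F-\bar F)\dif\psi'$. The substitution $\xi=(I+U/\nu)\xi'$ turns $\dot\xi=F\xi$ into $\dot\xi'=(\bar F+O(1/\nu))\xi'$, uniformly in $t$. For large $|\nu|$, the function $\xi'^TW^{-1}\xi'$ therefore decays exponentially at a uniform rate.
\end{proof}

\begin{lemma}\label{lem:dil}
Let $\Sigma=(A,B,C)$ and $P$ be quasi-periodic with a common nonzero module. Suppose that $P(t)$ generates an invariant family $L(t)$, with $k$ auxiliary variables. Suppose also that
\begin{itemize}
\item[(O)] for every initial phase, the only solution of (\ref{eq:H}) in $L(t)$ with $p=0$ and $Cx=0$ for all $t\ge0$ is zero.
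\end{itemize}
Then there are $A_{12},F,Y$, quasi-periodic with the same module and with $F$ stable, such that $\mathcal R_{\Sigma'}(P)=0$ for
\[
\Sigma'=\left(\begin{bmatrix}A&A_{12}\\0&F\end{bmatrix},\ \begin{bmatrix}B\\0\end{bmatrix},\ \begin{bmatrix}C&Y\end{bmatrix}\right).
\]
\end{lemma}
\begin{proof}
We first find a family of exact solutions, and then show that it contains one with $F$ stable. For $k=0$ there is nothing to prove. Let $\Sigma_0=(A_0,B_0,C_0)$ be $\Sigma'$ with $A_{12},F,Y$ set to zero, and put $\mathcal E=\mathcal R_{\Sigma_0}(P)$. Partition $P$ into blocks $P_{ij}$ of sizes $n$ and $k$.

Lift any solution of (\ref{eq:H}) in $L(t)$ to $\hat p=(p,q)\in\ker Q$. The identity (\ref{eq:id}) for $\Sigma_0$ reads $0=\mathcal E\hat p+PE\dot q$, that is, $\mathcal E\hat p=Q^T\dot q$. Every vector of $\ker Q$ arises in this way, because $L(t)$ is invariant. Thus $(I-\Pi)\mathcal E(I-\Pi)=0$, where $Q^+=Q^T(QQ^T)^{-1}$ and $\Pi=Q^+Q$. Consequently,
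\begin{equation}\label{eq:K0}
\mathcal E=K_0Q-Q^TK_0^T,\qquad K_0=(I-\tfrac12\Pi)\mathcal EQ^+ .
\end{equation}
Write $K=\left[\begin{smallmatrix}A_{12}\\ F\end{smallmatrix}\right]$. Expansion gives
\[
\mathcal R_{\Sigma'}(P)=\mathcal E-KQ+Q^TK^T+PC_0^TJYQ-Q^TY^TJC_0P-Q^TY^TJYQ .
\]
By (\ref{eq:K0}), this vanishes for every $Y$ and every symmetric $Z$ if we take
\[
K=K_0+PC_0^TJY+Q^T\big(Z-\tfrac12Y^TJY\big).
\]
With $F_0=E^TK_0$, the last $k$ rows of this equation are
\begin{equation}\label{eq:F}
F=F_0+P_{21}C^TJY+P_{22}^T\big(Z-\tfrac12Y^TJY\big).
\end{equation}

We claim that $F_0$ and $N=\begin{bmatrix}P_{21}C^T&P_{22}^T\end{bmatrix}$ satisfy the hypothesis of Lemma~\ref{lem:stab}. Let $\dot\eta=-F_0^T\eta$ and $N^T\eta=0$ for $t\ge0$. Put $\hat p=E\eta$ and $x=P_{12}\eta$. Then $Q\hat p=P_{22}\eta=0$ and $Cx=0$, so $(x,0)\in L$. By (\ref{eq:K0}), the right side of (\ref{eq:id}) for $\Sigma_0$ equals
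\[
\mathcal E\hat p+PE\dot\eta=-Q^T(F_0^T\eta+\dot\eta)=0 .
\]
Hence $\dot x=Ax$, and $(x,0)$ solves (\ref{eq:H}). By (O), $x=0$. Then $PE\eta=0$, and the rank condition gives $\eta=0$. This proves the claim.

Let $\Gamma=\left[\begin{smallmatrix}\Gamma_1\\ \Gamma_2\end{smallmatrix}\right]$ be given by Lemma~\ref{lem:stab}, partitioned to match $N$. Choose
\[
Z=\tfrac12(\Gamma_2+\Gamma_2^T),\qquad \Xi=\Gamma_2^T-\Gamma_2-\Gamma_1^TJ\Gamma_1,\qquad Y=J^T\Gamma_1+c_\Xi(\psi).
\]
The angles $\varphi_j$ in (\ref{eq:c}) may be any integer combinations of the components of $\theta$. By (\ref{eq:cmean}), $J\bar Y=\Gamma_1$ and $\overline{Y^TJY}=\Gamma_2^T-\Gamma_2$. So the mean of (\ref{eq:F}) is $F_0+N\Gamma$. Finally, take $\psi=2\kappa\theta_1$ with $\kappa$ a large integer. Then $F$ is stable, and the module is unchanged.
\end{proof}

Averaging is used here only to prove stability. The Riccati equation holds exactly for every $\kappa$.

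\begin{proof}[Proof of Theorem~\ref{thm:tf}]
We prove (a) in four steps, working with the module $\frac12\M$ until the last of them. We then prove (b) and (c).

\emph{Step 1: an invariant family and its generating matrix.}
Use Lemma~\ref{lem:H} to arrange that $a_j-b_j\in\M$, and put $\alpha_j=(a_j-b_j)t/2$. This is an integer combination of the components of the phase $\theta=\mu t/2$. Choose representatives in $L_0^\perp$ of oriented orthogonal bases $e_j,f_j$ of the positive planes and $e_j',f_j'$ of the negative planes. Scale them to have squares $2$ and $-2$ respectively. Define
\[
L(t)=L_0+\operatorname{span}_j\big\{e_j'+e_j\cos2\alpha_j+f_j\sin2\alpha_j,\ \ f_j'-e_j\sin2\alpha_j+f_j\cos2\alpha_j\big\}.
\]
Modulo $L_0$, this is the graph of rotations through the angles $(a_j-b_j)t$. It is therefore maximal isotropic and invariant.

Let $w_j=e_j\cos\alpha_j+f_j\sin\alpha_j$. The product $r_{w_j}r_{e_j}$ rotates the span of $e_j,f_j$ through $2\alpha_j$ and fixes its orthogonal complement. Reflections with different indices commute. Hence
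\[
L(t)=r_{w_1}\cdots r_{w_d}L_*,\qquad L_*=r_{e_1}\cdots r_{e_d}L(0),
\]
with $L_*$ constant. By Lemma~\ref{lem:gen}, $L(t)$ has a quasi-periodic generating matrix $P(t)$ with $k\le n+d$.

\emph{Step 2: uncontrollable variables.}
If $p=0$ in (\ref{eq:H}), then $\dot x=Ax$. So (O) follows from the observability of $(C,A)$. Lemma~\ref{lem:dil} gives $\Sigma'=(A',B',C')$ of order $n+k$ with $\mathcal R_{\Sigma'}(P)=0$.

\emph{Step 3: unobservable variables.}
The \emph{dual} of a triple $(A,B,C)$ is $(A(-t)^T,C(-t)^T,B(-t)^T)$. If $(x,p)$ solves (\ref{eq:H}) for a triple, then $(p(-t),-x(-t))$ solves it for the dual. Hence the dual of $\Sigma'$ has the invariant family $\{(p,-P(-t)p)\}$, which is generated by
\[
P^\vee(t)=\begin{bmatrix}0&I\\-I&-P(-t)\end{bmatrix}.
\]
To check (O) for this family, suppose that on a half line we have $\dot p=-A'^Tp$, $Pp=0$ and $B'^Tp=0$. The first $n$ entries $p_1$ of $p$ satisfy $\dot p_1=-A^Tp_1$ and $B^Tp_1=0$. They vanish because $(A,B)$ is controllable. The remaining entries vanish because $PE$ is injective.

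Apply Lemma~\ref{lem:dil} to the dual of $\Sigma'$ and to $P^\vee$, and take the dual of the result. A matrix $F(-t)^T$ is stable when $F(t)$ is, so we obtain a triple $\Sigma''$ of the form (\ref{eq:hid}). The invariant graph of $P^\vee$ becomes the invariant graph of
\[
P''(t)=-P^\vee(-t)^{-1}=\begin{bmatrix}P(t)&I\\-I&0\end{bmatrix}.
\]
Thus $\mathcal R_{\Sigma''}(P'')=0$. Moreover,
\[
T_0P''T_0^T=\begin{bmatrix}0&I\\-I&0\end{bmatrix}\quad\text{for}\quad T_0=\begin{bmatrix}I&\frac12P\\0&I\end{bmatrix},
\]
and a permutation turns this matrix into $\Theta$. Lemma~\ref{lem:T}, with $b$ absent, gives an implementation with $n_{v_2}=0$ and stable hidden modes. Its order is $2(n+k)\le4n+2d\le5n$.

\emph{Step 4: removal of the half frequencies.}
The coefficients are $\M$-quasi-periodic if they are unchanged by the shifts $\theta\mapsto\theta+\pi\epsilon$, $\epsilon\in\mathbb Z^\ell$. Give the variable added by $r_{w_j}$ the angle $\alpha_j$, and give the other variables of $\Sigma'$ the angle $0$. Give the $j$th variable added in Step 3 the angle of the $j$th variable of $\Sigma'$. For a variable with angle $\alpha$, a shift multiplies $e^{i\alpha}$ by a sign, which we attach to that variable. Inputs and outputs have the sign $+1$. Call a matrix \emph{graded} if each shift multiplies every entry by the signs of its row and its column.

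A shift multiplies $w_j$ by the sign of the variable that it adds. By (\ref{eq:refl}) and induction, $P$ is graded, and hence so is $P^\vee$. In each use of Lemma~\ref{lem:dil}, take the $\varphi_j$ to be the angles of the auxiliary variables. Then $f$ is graded, since $\psi=2\kappa\theta_1$ changes by multiples of $2\pi$. The other matrices that enter $\Sigma'$ and $\Sigma''$ are formed by sums, products, transposes, inverses, time reversal, and differentiation or integration along the flow. These operations preserve the grading. So $\Sigma''$ and $T_0$ are graded.

The two members of each canonical pair in Step 3 have the same angle $\alpha$. Apply the further change of variables $e^{\alpha J}$ to each pair. This preserves $\Theta$, and under a shift it is multiplied by the sign of that pair. The signs therefore cancel in all the coefficients of Lemma~\ref{lem:T}. This proves (a).

\emph{Proof of (b).}
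We now work on the torus of $\M$, and use the following fact twice. If the dimension of a family of subspaces is upper semicontinuous in $\theta$ and nondecreasing along the flow, then it is constant. Indeed, it attains its minimum on an open set, and every forward orbit enters that set.

For each initial phase, let
\[
\mathcal X(\theta)=\{(z,x)\in\R^{n_z}\times\R^n:\ \mathcal C(t)\Phi(t,0)z=Ce^{At}x\text{ for all }t\ge0\}.
\]
This is the decreasing intersection of the kernels of finite time observability Gramians, each continuous in $\theta$. So its dimension is upper semicontinuous. The flow of $\diag(\mathcal A,A)$ maps $\mathcal X(\theta)$ into $\mathcal X(\theta+\mu t)$ for $t\ge0$. Hence the dimension is constant and $\mathcal X$ is invariant. Locally, $\mathcal X$ is then the kernel of one Gramian of constant rank, so it is continuous. Let $\mathcal X^\circ$ be its Euclidean complement. By (\ref{eq:impl}) and the definition of $\mathcal X$,
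\begin{equation}\label{eq:X}
(\mathcal B_uu,Bu)\in\mathcal X,\qquad(\mathcal C^Ty,-C^Ty)\in\mathcal X^\circ\qquad\text{for all real vectors }u,y .
\end{equation}

Consider together the systems (\ref{eq:H}) for $(\mathcal A,\mathcal B_u,\mathcal C)$ and for $(A,B,C)$, with states $(z,\lambda)$ and $(x,p)$. Equip the product space with the difference of their forms, and put
\[
\mathcal K(\theta)=\{(z,\lambda,x,p):(z,x)\in\mathcal X,\ (\lambda,-p)\in\mathcal X^\circ\},\qquad
\mathcal I=\{(\Theta\lambda,\lambda)\}\oplus L_0 .
\]
The family $\mathcal K$ is continuous and maximal isotropic. It is invariant under the diagonal blocks of the two systems. On $\mathcal K$, we have $\mathcal B_u^T\lambda=B^Tp$ and $\mathcal Cz=Cx$, so (\ref{eq:X}) shows that the off-diagonal blocks map $\mathcal K$ into itself. Hence $\mathcal K$ is invariant. The constant subspace $\mathcal I$ is isotropic. It is invariant because (\ref{eq:pr}), with $n_{v_2}=0$, says that $\Theta$ solves the Riccati equation. Also, $\mathcal I^\perp/\mathcal I$ is $V$ with its form negated.

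By the fact above, $\mathcal K\cap\mathcal I^\perp$ has constant dimension, and so it is continuous. Its image in $V$ is isotropic and invariant. Since $(\mathcal K\cap\mathcal I^\perp)^\perp=\mathcal K+\mathcal I$, the image has dimension
\[
\dim(\mathcal K\cap\mathcal I^\perp)-\dim(\mathcal K\cap\mathcal I)=n_z+n-\dim\mathcal I=2d .
\]
It is therefore the graph of a continuous invertible map $O(\theta)$ from the sum of the negative planes to the sum of the positive planes. In complex eigenbases of $H$ on these sums, invariance reads
\[
O_{jl}(\theta+\mu t)=e^{i(\rho_j-\rho_l')t}O_{jl}(\theta),
\]
where $\rho_j$ and $\rho_l'$ run through the lists $(\pm a_j)$ and $(\pm b_j)$. An entry that is not identically zero has a nonzero Fourier coefficient, which forces $\rho_j-\rho_l'\in\M$. A nonzero term in the expansion of $\det O$ thus matches the two lists modulo $\M$. By (\ref{eq:sig}), $\M$ balances $G$.

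\emph{Proof of (c).}
Theorem~\ref{thm:ss}, with a large $\nu\in\M$, gives an implementation with $n_{v_2}=2$. If $n$ is odd, we first append a decoupled state $\dot x_0=-x_0$. Since $n_{v_2}$ is even, (c) follows from (a) and (b).
\end{proof}

We can always satisfy the hypothesis of (a). Take the module generated by the $d$ numbers $a_j-b_j$, or any nonzero cyclic module if they all vanish. This gives the following.

\begin{corollary}\label{cor:all}
Every strictly proper real rational $G$ of McMillan degree $n\ge1$ has a quasi-periodic implementation with only the direct feedthrough noises. It can be chosen with $n_z\le5n$, with stable hidden modes, and with at most $\max\{1,\lfloor n/2\rfloor\}$ basic frequencies.
\end{corollary}

\section{Application to Coherent Quantum LQG Control}\label{sec:lqg}
Consider an LTI quantum plant, with state $x_P$, in feedback with a physically realizable LTI controller of the form (\ref{eq:q}). The controller may, for example, come from the design algorithm of \cite[Section V]{VP}. Suppose that the closed loop matrix $A_{CL}$ is Hurwitz. Let $\mathcal J$ be the long time average of the expectation of $x_P^TR_1x_P+\beta^TR_2\beta$, where $\beta=\mathcal Cz$ is the signal part of the controller output and $R_1,R_2\ge0$.

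\begin{corollary}\label{cor:lqg}
There are stabilizing periodic controllers of the same order, with one additional field channel, whose cost is $\mathcal J+O(1/\nu)$ as $\nu\to\infty$. There is also a stabilizing quasi-periodic controller with the same transfer function and no additional noises.
\end{corollary}
\begin{proof}
In the variables $x$ of Theorem~\ref{thm:ss}, the matrix $A_{CL}$ and the cost weights are unchanged. The symmetrized second moments satisfy $\dot X=A_{CL}X+XA_{CL}^T+D(t)$, with $D$ periodic. Since $v_2$ is independent of the other noises, Theorem~\ref{thm:ss} shows that the mean of $D$ differs from its LTI value by $O(1/\nu)$. The long time average of $X$ solves the algebraic Lyapunov equation with this mean, which proves the first claim.

For the second claim, use Corollary~\ref{cor:all}. By (\ref{eq:hid}), the closed loop is block triangular with bounded blocks. Its diagonal blocks are $F_1$, $F_2$, and the closed loop matrix for a minimal realization of the controller. All three are stable.
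\end{proof}

\begin{remark}
Fewer channels need not mean less noise power, and the quantum limit on amplifier noise \cite{Cav} still applies. We make no claim that the controller without additional noises has cost close to $\mathcal J$. Its hidden variables may be strongly coupled to the inputs.
\end{remark}

\section{Illustrative Example}\label{sec:ex}
\subsection{A Detuned Amplifier}
Let $g>1$, $\gamma=\sqrt{g^2-1}$ and $\omega_0>\gamma$. Consider the $2\times2$ matrices
\[
A=-I+\omega_0J,\qquad B=C=\sqrt g\,I .
\]
The matrix in (\ref{eq:r}) is $2(1-g)J$, so $r=2$. On the eigenvector of $iJ$ with eigenvalue $\pm1$, $G(i\omega)$ acts as $g/(1+i(\omega\pm\omega_0))$. Hence $\sigma=2$ for $|\omega+\omega_0|<\gamma$, $\sigma=-2$ for $|\omega-\omega_0|<\gamma$, and $\sigma=0$ outside these bands. Thus we may take $a_1=\omega_0+\gamma$ and $b_1=\omega_0-\gamma$. By Theorem~\ref{thm:tf}, an $\M$-quasi-periodic implementation with $n_{v_2}=0$ exists if and only if $\M$ contains $2\gamma$ or $2\omega_0$. In particular, there is no LTI one.

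Here a rotating frame gives an implementation in closed form. With $\Omega(t)=e^{\omega_0tJ}$, take
\[
\mathcal A=\begin{bmatrix}-I&0\\ gI&-I\end{bmatrix},\qquad
\mathcal C=\Omega\begin{bmatrix}\diag(-2,-1)&\diag(g,0)\end{bmatrix},
\]
\[
\mathcal B_u=\begin{bmatrix}\diag(0,-g)\\ \diag(1,2)\end{bmatrix}\Omega^T,\qquad
\mathcal B_{v_1}=\begin{bmatrix}\diag(1,2)\\ \diag(0,-g)\end{bmatrix}\Omega^T .
\]
Then $\mathcal B_{v_1}=\Theta\mathcal C^TJ$ and
\[
\mathcal B_uJ\mathcal B_u^T+\mathcal B_{v_1}J\mathcal B_{v_1}^T=\begin{bmatrix}2J&-gJ\\-gJ&2J\end{bmatrix}=-\mathcal A\Theta-\Theta\mathcal A^T .
\]
The impulse response is $ge^{-(t-\tau)}\Omega(t-\tau)$, as required.

The hidden variables cannot be avoided. Suppose that an implementation had $n_z=2$ and $n_{v_2}=0$. By (\ref{eq:impl}), $\mathcal C(t)$ is invertible and $T=\mathcal C^{-1}C$ relates it to $(A,B,C)$. By (\ref{eq:pr}), $P=T^{-1}\Theta T^{-T}=\rho(t)J$ then solves $\mathcal R_\Sigma(P)=0$, that is,
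\[
\dot\rho=g\rho^2-2\rho+g .
\]
Since $g>1$, every solution of this equation escapes in finite time, which is a contradiction.

\subsection{Comparison of Implementations}
Now take the direct sum of $d\ge2$ such amplifiers, so that $n=2d$. Choose the $2d$ parameters $\omega_j,\gamma_j$ to be rationally independent, and such that the bands $|\omega-\omega_j|<\gamma_j$ have a common point.

For an LTI implementation of any order, let $G_v$ be the transfer function from $(v_1,v_2)$ to $y$. Substitution of (\ref{eq:pr}) gives the known identity $G_vJG_v^\dagger=J-GJG^\dagger$ on the imaginary axis, away from the poles; see \cite{ShP}. In the common band, $i(J-GJG^\dagger)$ is positive definite of size $n$. But $iG_vJG_v^\dagger$ has at most $(n+n_{v_2})/2$ positive eigenvalues. Hence $n_{v_2}\ge n$, and (\ref{eq:r}) shows that this value is attained.

By Lemma~\ref{lem:H}, a balancing module contains $d$ numbers $a_j\pm b_{j'}$, where $j\mapsto j'$ is a permutation. The numbers $a_j=\omega_j+\gamma_j$ and $b_j=\omega_j-\gamma_j$ are rationally independent, so the module has rank at least $d$. Theorem~\ref{thm:tf} now gives the following exact values.
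\begin{center}
\begin{tabular}{lc}
\hline
Implementations allowed (of any order) & Least $n_{v_2}$\\
\hline
Time invariant & $n$\\
Between $1$ and $n/2-1$ basic frequencies & $2$\\
$n/2$ basic frequencies & $0$\\
\hline
\end{tabular}
\end{center}
In particular, periodic modulation is not always enough, and the bound on the number of basic frequencies in Corollary~\ref{cor:all} is attained.

\section{Conclusion}\label{sec:conc}
The need for additional quantum noises is a consequence of requiring a time invariant implementation. With quasi-periodic modulation, every strictly proper transfer function can be implemented exactly using only the direct feedthrough noises, and the jumps of the signature $\sigma$ determine which modulation frequencies will do. If one additional field channel is allowed, then a single frequency suffices, and the order and the limiting LQG cost of an LTI design are retained. We have not determined the least order of an implementation without additional noises, or its least noise power.

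\begin{thebibliography}{15}
\bibitem{JNP} M.~R. James, H.~I. Nurdin, and I.~R. Petersen, ``$H^\infty$ control of linear quantum stochastic systems,'' \emph{IEEE Trans. Autom. Control}, vol.~53, no.~8, pp.~1787--1803, 2008.
\bibitem{NJP} H.~I. Nurdin, M.~R. James, and I.~R. Petersen, ``Coherent quantum LQG control,'' \emph{Automatica}, vol.~45, no.~8, pp.~1837--1846, 2009.
\bibitem{VP} S.~L. Vuglar and I.~R. Petersen, ``Quantum noises, physical realizability and coherent quantum feedback control,'' arXiv:1501.05044, 2015.
\bibitem{TVP} R.~T.~Y. Thien, S.~L. Vuglar, and I.~R. Petersen, ``A J-spectral factorization condition for the physical realizability of a transfer function matrix with only direct feedthrough quantum noise,'' arXiv:2209.01730, 2022.
\bibitem{UJ} V. Ugrinovskii and M.~R. James, ``Coherent equalization of linear quantum systems,'' arXiv:2211.06003, 2022.
\bibitem{VlP} I.~G. Vladimirov and I.~R. Petersen, ``A dynamic programming approach to finite-horizon coherent quantum LQG control,'' arXiv:1105.1574, 2011.
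\bibitem{Liu} Y. Liu, D. Dong, I.~R. Petersen, Q. Gao, S.~X. Ding, S. Yokoyama, and H. Yonezawa, ``Fault-tolerant coherent $H^\infty$ control for linear quantum systems,'' arXiv:2003.09609, 2020.
\bibitem{FJ} G. Freiling and G. Jank, ``Non-symmetric matrix Riccati equations,'' \emph{Z. Anal. Anwend.}, vol.~14, no.~2, pp.~259--284, 1995.
\bibitem{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \emph{Indefinite Linear Algebra and Applications}. Basel: Birkh\"auser, 2005.
\bibitem{Hor} L. H\"ormander, ``Fourier integral operators I,'' \emph{Acta Math.}, vol.~127, pp.~79--183, 1971.
\bibitem{IMK} M. Ikeda, H. Maeda, and S. Kodama, ``Stabilization of linear systems,'' \emph{SIAM J. Control}, vol.~10, no.~4, pp.~716--729, 1972.
\bibitem{Mee} S.~M. Meerkov, ``Principle of vibrational control: Theory and applications,'' \emph{IEEE Trans. Autom. Control}, vol.~25, no.~4, pp.~755--762, 1980.
\bibitem{IG} F. Impens and D. Gu\'ery-Odelin, ``Multichromatic Floquet engineering of quantum dissipation,'' arXiv:2306.01676, 2023.
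\bibitem{Cav} C.~M. Caves, ``Quantum limits on noise in linear amplifiers,'' \emph{Phys. Rev. D}, vol.~26, pp.~1817--1839, 1982.
\bibitem{ShP} A.~J. Shaiju and I.~R. Petersen, ``A frequency domain condition for the physical realizability of linear quantum systems,'' \emph{IEEE Trans. Autom. Control}, vol.~57, no.~8, pp.~2033--2044, 2012.
\end{thebibliography}
\end{document}
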